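\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\taufg}{\tau^{\mathrm{fg}}}

\begin{document}

\title{Test ideals and trace ideals, one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erez and R.G. proved that the test ideal of a functorial, semi-residual closure operation on a local ring can be computed in the injective hull of the residue field. They also proved that the test ideal of a module closure is the trace ideal of the module, when the ring is complete or the module is finitely presented. We give short, self-contained proofs of both statements. The finitely presented case becomes a single identity between matrices, valid over any commutative ring. The complete case needs only one element of the injective hull.
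\end{abstract}

\maketitle

\section{Introduction}

Test ideals were introduced by Hochster and Huneke \cite{HH} to measure how far tight closure is from being trivial. P\'erez and R.G. \cite{PRG} attached such an ideal to every closure operation, and used the closures defined by big Cohen-Macaulay modules to study singularities in all characteristics. Their work rests on two descriptions of the test ideal. The purpose of this paper is to prove these descriptions by simpler means.

\begin{theorem}[{\cite[Theorem 1.1]{PRG}}]\label{main}
Let $(R,\m,k)$ be a local ring, and let $E$ be the injective hull of $k$.
\begin{enumerate}
\item For every functorial closure operation $\cl$, we have $\tau_{\cl}(R)=\Ann_R 0_E^{\cl}$. (Proposition \ref{ann})
\item Let $B$ be an $R$-module. If $B$ is finitely presented or $R$ is complete, then the test ideal of $\cl_B$ is the trace ideal $\sum_{f\in\Hom_R(B,R)}f(B)$. (Theorems \ref{fp} and \ref{complete})
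\end{enumerate}
\end{theorem}

In \cite{PRG}, part (1) is stated for ``residual'' closures, meaning those that are both functorial and semi-residual \cite[Proposition 3.9]{PRG}. We do not need the second condition.

The original proof of (1) passes to a maximal quotient in which a given element survives, and shows that this quotient is an essential extension of $k$. The original proof of (2) starts from (1) and uses the descending chain condition on $E$ to select finitely many elements of $B$. It then computes the Matlis dual of an exact sequence over $\widehat R$. For finitely presented $B$, it returns to $R$ by flat base change for $\Hom$ and faithful flatness. Epstein and R.G. later placed the complete case within a general duality between closure and interior operations \cite[Theorems 5.5 and 8.18]{ER}.

We use none of these reductions, and we prove (2) independently of (1). The trace ideal is always contained in the test ideal. So it is enough, given $c$ outside the trace ideal, to exhibit one element of a closure on which $c$ fails to be a test element. When $B$ is finitely presented, this element can be written down, with no injective module, completion, or chain condition.

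\begin{theorem}\label{matrix}
Let $R$ be any commutative ring and $B$ the cokernel of an $n\times s$ matrix $A$. Set
\[
M=R\oplus R^{n\times s},\qquad N=\{(\Tr C,\,CA)\mid C\in R^{n\times n}\},\qquad u=(1,0),
\]
where $\Tr C$ is the sum of the diagonal entries of $C$. Then $u\in N_M^{\cl_B}$, and $(N:_Ru)$ is the trace ideal of $B$. (Theorem \ref{fp})
\end{theorem}

It follows that the big and finitistic test ideals of $\cl_B$ coincide for such $B$, over any commutative ring. In the Noetherian setting this was observed by Datta and Tucker \cite[Remark 3.3.2]{DT}.

The ingredients of our proofs have precedents. Reading the trace ideal from a presentation matrix goes back to Vasconcelos; see \cite[Section 4]{BPR}. The module $M/N$ adjoins a generic solution to a linear system, as do Hochster's modifications \cite{Ho} and the free realizations of the model theory of modules \cite[Chapter 1]{Pr}. We have not seen such a construction used to prove Theorem \ref{main}. Part (1) is the standard cogenerator argument. The complete case relies, as in \cite{PRG}, on Hom-tensor adjunction and the equality $\Hom_R(E,E)=R$. The simplification there comes from applying them to a single element, so that no submodule or exact sequence has to be dualized.

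Section \ref{examples} shows that the hypotheses of Theorem \ref{main} are needed. Section \ref{mixed} shows that the same proof gives the mixed characteristic variant \cite[Theorem 6.5]{PRG}.

All rings are commutative with identity. Local rings are Noetherian, and other rings need not be. Tensor products are taken over $R$.

\section{Preliminaries}

This section fixes the definitions, which follow \cite{PRG}, and proves the only facts about $E$ that we use.

\subsection{Closure Operations and Trace Ideals}

\begin{definition}
A \emph{closure operation} assigns to each inclusion of $R$-modules $N\subseteq M$ a submodule $N_M^{\cl}$ of $M$ containing $N$, in a way that is idempotent and order-preserving in $N$. It is \emph{functorial} if $h(N_M^{\cl})\subseteq h(N)_W^{\cl}$ for every linear map $h:M\to W$. It is \emph{semi-residual} if $N_M^{\cl}=N$ implies $0_{M/N}^{\cl}=0$. Its \emph{(big) test ideal} is
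\[
\tau_{\cl}(R)=\bigcap_{N\subseteq M}(N:_RN_M^{\cl}).
\]
Intersecting only over pairs with $M/N$ finitely generated gives the \emph{finitistic test ideal} $\taufg_{\cl}(R)$, which contains $\tau_{\cl}(R)$.
\end{definition}

\begin{definition}
The \emph{module closure} of an $R$-module $B$ is given by
\[
N_M^{\cl_B}=\{u\in M\mid b\otimes u\in\IM(B\otimes N\to B\otimes M)\text{ for all }b\in B\}.
\]
We write $\tau_B(R)$ and $\taufg_B(R)$ for its test ideals. The \emph{trace ideal} of $B$ is $\tr_B(R)=\sum_{f\in\Hom_R(B,R)}f(B)$.
\end{definition}

\subsection{The Injective Hull}

The following lemma is due to Matlis \cite{Ma}. We include the usual proof so that the paper depends on no outside result.

\begin{lemma}\label{hull}
Let $(R,\m,k)$ be a local ring and $E=E_R(k)$.
\begin{enumerate}
\item[(a)] If $x$ is a nonzero element of an $R$-module $M$, then $h(x)\ne0$ for some linear map $h:M\to E$.
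\item[(b)] If $R$ is complete, then each endomorphism of $E$ is multiplication by a unique element of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $E$ is injective, the map $Rx\to k\subseteq E$ sending $x$ to $1$ extends to $M$.

(b) Put $E_t=(0:_E\m^t)\cong\Hom_R(R/\m^t,E)$. The only associated prime of $E$ is $\m$, so $E=\bigcup_tE_t$. The functor $\Hom_R(-,E)$ is exact and takes $k$ to $k$, so it preserves finite lengths. Hence $R/\m^t$ and $\Hom_R(E_t,E)$ have the same length. The multiplication map $R/\m^t\to\Hom_R(E_t,E)$ is injective by (a) applied to $M=R/\m^t$, so it is bijective. Thus $\Hom_R(E,E)=\varprojlim\Hom_R(E_t,E)=\varprojlim R/\m^t=R$.
\end{proof}

\section{Test Ideals and Trace Ideals}

In this section we prove Theorems \ref{main} and \ref{matrix}, beginning with the description of the test ideal as an annihilator.

\begin{proposition}\label{ann}
If $\cl$ is a functorial closure operation on a local ring $R$, then $\tau_{\cl}(R)=\Ann_R0_E^{\cl}$.
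\end{proposition}

\begin{proof}
The pair $0\subseteq E$ gives $\tau_{\cl}(R)\subseteq\Ann_R0_E^{\cl}$. If $c\notin\tau_{\cl}(R)$, then $cu\notin N$ for some $N\subseteq M$ and some $u\in N_M^{\cl}$. Lemma \ref{hull}(a), applied to $M/N$, gives $h:M\to E$ with $h(N)=0$ and $ch(u)\ne0$. By functoriality $h(u)\in0_E^{\cl}$, so $c\notin\Ann_R0_E^{\cl}$.
\end{proof}

For module closures, one containment holds with no hypotheses.

\begin{lemma}\label{easy}
For any ring $R$ and any $R$-module $B$, we have $\tr_B(R)\subseteq\tau_B(R)$.
\end{lemma}

\begin{proof}
Let $f\in\Hom_R(B,R)$, $b\in B$ and $u\in N_M^{\cl_B}$. The map $f\otimes1:B\otimes M\to M$ carries the image of $B\otimes N$ into $N$. That image contains $b\otimes u$, so $f(b)u\in N$.
\end{proof}

The next two theorems give the reverse containment in the two cases of Theorem \ref{main}(2).

\begin{theorem}\label{fp}
Let $R$ be any ring, and let $B$, $M$, $N$ and $u$ be as in Theorem \ref{matrix}. Then $(N:_Ru)=\tr_B(R)$ and $u\in N_M^{\cl_B}$. Consequently, every finitely presented $R$-module $B$ satisfies
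\[
\tau_B(R)=\taufg_B(R)=\tr_B(R).
\]
\end{theorem}

\begin{proof}
Write $A=(a_{jl})$, so that $B$ has generators $b_1,\dots,b_n$ and defining relations $\sum_ja_{jl}b_j=0$ for $1\le l\le s$. An $n\times n$ matrix $C$ satisfies $CA=0$ exactly when each of its rows respects these relations, that is, when $C=(f_i(b_j))$ for some $f_1,\dots,f_n\in\Hom_R(B,R)$. Hence
\[
(N:_Ru)=\{\Tr C\mid CA=0\}=\Big\{\sum_if_i(b_i)\ \Big|\ f_i\in\Hom_R(B,R)\Big\}=\tr_B(R).
\]

Let $e_{ij}$ denote the matrix units, of either size. Taking $C=e_{ij}$ shows that $N$ contains $w_{ij}=\delta_{ij}u+\sum_la_{jl}(0,e_{il})$. For each $i$, we have in $B\otimes M$
\[
\sum_jb_j\otimes w_{ij}=b_i\otimes u+\sum_l\Big(\sum_ja_{jl}b_j\Big)\otimes(0,e_{il})=b_i\otimes u.
\]
The $b_i$ generate $B$, so $u\in N_M^{\cl_B}$. Since $M$ is finitely generated, this and Lemma \ref{easy} give
\[
\tau_B(R)\subseteq\taufg_B(R)\subseteq(N:_Ru)=\tr_B(R)\subseteq\tau_B(R).\qedhere
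\]
\end{proof}

\begin{theorem}\label{complete}
If $R$ is a complete local ring, then $\tau_B(R)=\tr_B(R)$ for every $R$-module $B$.
\end{theorem}

\begin{proof}
Put $I=\tr_B(R)$ and let $c\notin I$. By Lemma \ref{easy}, it suffices to show that $c\notin\tau_B(R)$. Lemma \ref{hull}(a) gives a map $R/I\to E$ that does not kill the class of $c$. The image $u$ of $1$ satisfies $Iu=0$ and $cu\ne0$.

Let $g:B\otimes E\to E$ be any linear map. By Lemma \ref{hull}(b), for each $b\in B$ the endomorphism $x\mapsto g(b\otimes x)$ of $E$ is multiplication by a unique $f(b)\in R$. Uniqueness makes $f:B\to R$ linear, so $f(b)\in I$ and
\[
g(b\otimes u)=f(b)u=0.
\]
As $g$ was arbitrary, Lemma \ref{hull}(a) shows that $b\otimes u=0$ for every $b\in B$. Thus $u\in0_E^{\cl_B}$ and $cu\ne0$, so $c\notin\tau_B(R)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples}\label{examples}

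The examples in this section concern the hypotheses of Theorem \ref{main}. The first shows that functoriality cannot be dropped from part (1), even for closures that commute with passage to quotients.

\begin{example}
Let $R$ be a local ring that is not a field. Define $N_M^{\cl}$ to be the intersection of all $L$ with $N\subseteq L\subseteq M$ and $M/L\cong E$, the empty intersection being $M$. This is a closure operation with $N_M^{\cl}/N=0_{M/N}^{\cl}$, so it is semi-residual. We have $0_E^{\cl}=0$. By Lemma \ref{hull}(a), $E$ is faithful, so it is not a quotient of $k$, and therefore $0_k^{\cl}=k$. Hence $\tau_{\cl}(R)\subseteq\m$, whereas $\Ann_R0_E^{\cl}=R$.
\end{example}

A discrete valuation ring for which Theorem \ref{complete} fails is given in \cite[Remark 3.14]{PRG}. In fact, the conclusion fails over every local ring that is not complete.

\begin{example}
Let $R$ be local and not complete, and take $B=\widehat R$. By faithful flatness $\cl_B$ is trivial, so $\tau_B(R)=R$. Let $f:\widehat R\to R$ be $R$-linear and let $x\in\widehat R$. For each $t$, the element $x$ is congruent modulo $\m^t\widehat R$ to an element of $R$, so $f(x)-xf(1)\in\m^t\widehat R$. Thus $f(x)=xf(1)$. If $f(1)$ were a unit, this would force $\widehat R=R$. So $f(1)\in\m$, and $\tr_B(R)\subseteq\m\widehat R\cap R=\m$.
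\end{example}

\section{Mixed Characteristic}\label{mixed}

In this section $R$ is a complete local ring and $T$ is an $R$-algebra containing a compatible system of roots $\pi^{1/p^n}$. Following \cite[Definition 6.2]{PRG}, declare $u\in N_M^{\cl}$ if
\[
\pi^{1/p^n}\otimes u\in\IM(T\otimes N\to T\otimes M)\quad\text{for all }n>0.
\]
The next formula is \cite[Theorem 6.5]{PRG}, where $T$ is an almost big Cohen-Macaulay algebra. That assumption is not needed for the formula.

\begin{corollary}
We have $\tau_{\cl}(R)=\sum_{n>0}\sum_{f\in\Hom_R(T,R)}f(\pi^{1/p^n}T)$.
\end{corollary}

\begin{proof}
Let $J$ be the ideal of $T$ generated by the $\pi^{1/p^n}$, so that the right-hand side is $I=\sum_ff(J)$. The image of $T\otimes N$ is a $T$-submodule of $T\otimes M$. Hence $u\in N_M^{\cl}$ if and only if $b\otimes u$ lies in this image for every $b\in J$. The proofs of Lemma \ref{easy} and Theorem \ref{complete} treat each $b$ separately, so they apply with $B=T$, with this $I$, and with $b$ restricted to $J$. The first gives $f(b)N_M^{\cl}\subseteq N$ for all $b\in J$, so $I\subseteq\tau_{\cl}(R)$. The second gives, for each $c\notin I$, an element $u\in0_E^{\cl}$ with $cu\ne0$, so $\tau_{\cl}(R)\subseteq I$.
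\end{proof}

\end{document}
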